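# A short proof of the Biskup–Procaccia shape theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biskup and Procaccia proved that a planar random walk, penalized by the randomly weighted outer boundary of its range, has a limit shape at low temperature. The shape is the unique minimizer of the principal Dirichlet eigenvalue plus a first-passage perimeter. We give a short proof of the full theorem, including existence, uniqueness and stability of the minimizer, from textbook results alone. It uses no spectral gap, eigenfunction estimates, conditioned walk, summation over skeletons or analysis of facets. The resulting exponential bound is uniform in the temperature.

## 1. Introduction

### The model

Let $X$ be the continuous-time simple random walk on $\mathbb Z^2$ that jumps to each neighbour at rate 1. Write $P^x,E^x$ for its law and expectation when it starts at $x$. For a finite set $V\subset\mathbb Z^2$, let $\partial V$ be the set of edges with exactly one endpoint in $V$. Let $\operatorname{hull}(V)$ be the complement of the infinite component of $\mathbb Z^2\setminus V$. Let $R(t)$ be the hull of the set visited up to time $t$.

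The edges carry random weights $w(e)$. Their law $\mathbb P$ is stationary and ergodic under the translations of $\mathbb Z^2$, and $a\le w(e)\le b$ for constants $0<a\le b<\infty$. These are exactly the admissible laws of [BP1]. Put
$$H(S)=\sum_{e\in\partial S}w(e),\qquad dQ_{\beta,t}=\frac1Z\,e^{-\beta H(R(t))}\,dP^0,\qquad r=(t/\beta)^{1/3},$$
where $Z$ is the normalizing constant.

Give each edge of the dual lattice the weight of the edge it crosses. For $x,y\in\mathbb R^2$, let $D(x,y)$ be the least weight of a dual path from $\lfloor x\rfloor+(\frac12,\frac12)$ to $\lfloor y\rfloor+(\frac12,\frac12)$.

For a bounded open set $U\subset\mathbb R^2$, let
$$\lambda(U)=\inf\{\|\nabla g\|_2^2: g\in C_c^\infty(U),\ \|g\|_2=1\}.$$
Given a norm $\rho$ and a Jordan domain $U$, let $\mathcal P(U)$ be the supremum of the $\rho$-lengths of polygons inscribed, in order, in its boundary curve. We write $d_H$ for Hausdorff distance and $|\cdot|$ for the Euclidean norm.

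**Theorem.**

1. *There is a non-random norm $\rho$ such that, almost surely, $D(rx,ry)/r\to\rho(x-y)$ as $r\to\infty$, locally uniformly in $x,y\in\mathbb R^2$.*
2. *For this norm, $\lambda+\mathcal P$ has a minimizer $U_0$ among Jordan domains. It is convex and unique up to translation.*
3. *For every $\varepsilon>0$ there are non-random $\delta>0$ and $\beta_0<\infty$, and an almost surely finite $r_0=r_0(w,\varepsilon)$, such that*
$$Q_{\beta,t}\Big(\inf_{x\in\mathbb R^2}d_H\big(r^{-1}R(t),\,x+U_0\big)>\varepsilon\Big)\le e^{-\delta\beta r}\qquad\text{whenever }\beta\ge\beta_0,\ r\ge r_0 .$$

Fixing $\beta$ and letting $t\to\infty$ gives the shape theorem and the characterization of the shape, Theorems 1.2 and 1.4 of [BP1]. Part 1 is their Theorem 1.3. (Numbers refer to the arXiv version.)

### Previous work

Berestycki and Yadin [BY] introduced a closely related model and identified the scale $r$. The shape theorem is due to Biskup and Procaccia [BP1], and theirs is the only proof I know. It relies on a companion paper [BP2] for existence, uniqueness and stability of $U_0$, and for a description of its facets.

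The companion paper in turn uses Šverák's theorem on the continuity of eigenvalues, and Colesanti's equality case [C] in the Brascamp–Lieb inequality for $\lambda$ [BL]. Bryan, Clutterbuck and Rankin [BCR] recently gave a simple proof of that inequality. It does not cover the equality case, which is what uniqueness requires.

### What is new

The contribution is the proof. It makes four simplifications.

| Step | In [BP1, BP2] | Here |
|---|---|---|
| Lower bound on $P^0(R(t)=S)$ | Spectral gap, pointwise eigenfunction bounds and a Doob transform, for nearly convex $S$ | One prescribed path that ends at the maximum of the eigenfunction, for every $S$ (Lemma 1) |
| Entropy of shapes | A priori cutoffs, then summation over skeletons | One Peierls sum (Lemma 2) |
| Excluding non-convex shapes | Šverák's theorem, the description of facets, and a bound on the cost of a dent | Positivity of the ground state of the convex hull (Lemma 4) |
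| Uniqueness | Colesanti's theorem | A direct maximum principle argument (Lemma 3) |

Since $r_0$ does not depend on $\beta$, part 3 also covers every joint limit with $\beta\to\infty$ and $t/\beta\to\infty$.

No result of [BP1] or [BP2] is assumed, but I keep several of their ideas:

- forcing the walk around the boundary;
- spending a bounded part of $\beta$ on entropy;
- the density argument, interpolation and polygonal approximations of Section 5;
- the use of Minkowski averages for uniqueness.

Starting a killed walk at the maximum of its eigenfunction is folklore. The two-point function in Lemma 3 comes from Korevaar's method [K]. Lemmas 5 and 6 follow the usual pattern of Γ-convergence, applied to random surface energies in [BrP].

## 2. Standard tools

We use Kingman's subadditive ergodic theorem, the pointwise ergodic theorem for averages over discs in $\mathbb Z^2$, and Rellich's compactness theorem. We also use Blaschke's selection theorem: the nonempty compact subsets of a closed disc form a compact space under $d_H$. The remaining inputs are as follows.

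**(T1) Contours.** Let $\mathfrak S$ be the family of finite connected sets $S\ni0$ in $\mathbb Z^2$ with connected complement. By planar duality, the edges dual to $\partial S$ form a simple circuit, the *contour* of $S$, and $S$ is the set of sites it encloses. If $V\ni0$ is finite and connected, then $\operatorname{hull}(V)\in\mathfrak S$ and $\partial\operatorname{hull}(V)\subset\partial V$. In particular $R(t)\in\mathfrak S$.

**(T2) Convex domains** (see [GT]). Let $U$ be nonempty, bounded, open and convex. The classical Dirichlet problem in $U$ is solvable for all continuous boundary data. By dilation and mollification, $H^1_0(U)$ consists of the functions in $H^1(\mathbb R^2)$ that vanish a.e. outside $\overline U$. The minimizers of the Rayleigh quotient on this space are the nonzero multiples of a *ground state* $u\in C^\infty(U)\cap C(\overline U)$. It satisfies $u>0$ and $-\Delta u=\lambda(U)u$ in $U$, and $u=0$ on $\partial U$.

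**(T3) Hopf's strong maximum principle** [GT, Theorem 3.5]. Suppose $f\ge0$ is $C^2$ in a disc and $\Delta f+B\cdot\nabla f-Cf\le0$, where $B$ is a bounded vector field and $C\ge0$ is a constant. If $f$ vanishes at an interior point, then $f\equiv0$.

**(T4) Planar norms** [S, §3.5]. Every norm on $\mathbb R^2$ has the form $\rho(v)=\int|\theta\cdot v|\,\mu(d\theta)$ for a finite measure $\mu$ on the unit circle. Indeed, $\rho$ is the support function of a symmetric convex body. A symmetric polygon is a sum of segments, and the general case follows by approximation.

## 3. Reduction to a minimization problem

For $S\in\mathfrak S$, let $\lambda_S$ be the principal Dirichlet eigenvalue:
$$\lambda_S=\min\Big\{\sum_{\text{edges }xy}(h(x)-h(y))^2:\ h=0\text{ off }S,\ \sum_xh(x)^2=1\Big\}.$$

**Lemma 1.** *Let $S\in\mathfrak S$ and $\ell=|\partial S|$. Then $P^0(R(t)=S)\le\ell e^{-t\lambda_S}$. If $t\ge6\ell$, then also $P^0(R(t)=S)\ge e^{-24\ell-t\lambda_S}$.*

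*Proof.* Let $\tau$ be the exit time from $S$, and let $\Delta_S$ be the generator of the walk killed at time $\tau$. The set $S$ meets at most $\ell$ rows and $\ell$ columns, so
$$P^0(R(t)=S)\le P^0(\tau>t)=\langle\mathbf 1_{\{0\}},e^{t\Delta_S}\mathbf 1_S\rangle\le|S|^{1/2}e^{-t\lambda_S}\le\ell e^{-t\lambda_S}.$$

For the lower bound, let $h\ge0$ be a principal eigenfunction, and let $z$ be a site where it is largest. For every $s\ge0$,
$$P^z(\tau>s)\ge\frac{E^z[h(X_s);\tau>s]}{h(z)}=e^{-s\lambda_S}.\tag{1}$$

Call the endpoints in $S$ of the edges of $\partial S$ the *boundary sites*. Two edges of $\partial S$ that are consecutive along the contour are sides of one lattice square, and they are its only sides in $\partial S$. Their boundary sites are therefore joined in $S$ by at most two steps. So there is a closed tour in $S$, of at most $2\ell$ steps, through all boundary sites.

Each of $0$ and $z$ is joined to the tour by a horizontal path in $S$ of at most $\ell$ steps. Going around the tour at most twice, we get a path in $S$ from $0$ to $z$ that visits every boundary site and has $n\le6\ell$ steps.

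The probability that the walk makes exactly these jumps during $[0,n]$ is $e^{-4n}n^n/n!\ge e^{-24\ell}$. By (1), it then stays in $S$ until time $t$ with probability at least $e^{-t\lambda_S}$. On this event the connected set $S^c$ is unvisited and all its neighbours in $S$ are visited. Hence $R(t)=S$. ∎

Define the rescaled energy
$$J_r(S)=r^2\lambda_S+H(S)/r .$$
Since $t=\beta r^3$ and $w\ge a$,
$$t\lambda_S+\beta H(S)=\beta rJ_r(S),\qquad|\partial S|\le rJ_r(S)/a.\tag{2}$$
Thus any factor $e^{O(|\partial S|)}$ can be absorbed by changing $\beta$ by a constant. This applies both to the error in Lemma 1 and to the number of shapes.

**Lemma 2.** *Let $\beta\ge c:=24/a$. Suppose that $J_r(S_*)\le M$ for some $S_*\in\mathfrak S$, and that $r^2\ge M$. Then for every $M'$,*
$$Q_{\beta,t}\big(J_r(R(t))\ge M'\big)\le\exp\big\{(\beta+c)rM-(\beta-c)rM'\big\}.$$

*Proof.* We have $t\ge crM\ge6|\partial S_*|$. Lemma 1 and (2) therefore give
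$$Z\ge e^{-\beta H(S_*)}P^0(R(t)=S_*)\ge e^{-(\beta+c)rM}.$$
For any $S\in\mathfrak S$, with $\ell=|\partial S|$, they also give
$$e^{-\beta H(S)}P^0(R(t)=S)\le\ell e^{-3\ell}\,e^{-(\beta-c)rJ_r(S)}.$$
At most $\ell3^\ell$ contours of length $\ell$ surround the origin, and $\sum_{\ell\ge1}\ell^2(3e^{-3})^\ell<1$. Sum over the sets with $J_r(S)\ge M'$ and divide by $Z$. ∎

The walk plays no further role. It remains to show that near-minimizers of $J_r$ have the right shape.

## 4. The continuum problem

We begin with the fact that gives uniqueness. It follows from [BL, C], but it has a short direct proof.

**Lemma 3.** *Let $U_1,U_2$ be nonempty bounded open convex sets, and let $U=\frac12(U_1+U_2)$. If $2\lambda(U)\ge\lambda(U_1)+\lambda(U_2)$, then $U_1$ and $U_2$ are translates.*

*Proof.* Let $u,u_1,u_2$ be the ground states and $\lambda,\lambda_1,\lambda_2$ the eigenvalues. Put $v=\log u$ and $v_i=\log u_i$. Then $\Delta v_i=-\lambda_i-|\nabla v_i|^2$, and likewise for $v$. On $U_1\times U_2$ define
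$$\Psi(x,y)=2v\big(\tfrac{x+y}2\big)-v_1(x)-v_2(y).$$

*Step 1: $\Psi$ attains its minimum.* Let $T$ solve $\Delta T=-2\lambda$ in $U$, with $T=1$ on $\partial U$. It is superharmonic, so $T\ge1$. For $0<s\le1$, define $\Psi_s$ like $\Psi$, with $u$ replaced by $\psi=u+sT$.

Since $\psi\ge s$, the function $\Psi_s$ tends to $+\infty$ at the boundary of $U_1\times U_2$. So it has a minimum point $(x_s,y_s)$. Put $z_s=\frac12(x_s+y_s)$. The first-order conditions are
$$\nabla v_1(x_s)=\nabla\log\psi(z_s)=\nabla v_2(y_s).$$
The Laplacian of $\xi\mapsto\Psi_s(x_s+\xi,y_s+\xi)$ at $\xi=0$ is nonnegative, and the squared gradients in it cancel. Hence, at $z_s$,
$$0\le\frac{2\Delta\psi}{\psi}+\lambda_1+\lambda_2\le\frac{2(\Delta\psi+\lambda\psi)}{\psi}=\frac{2s\lambda\,(T-2)}{\psi}.$$

Thus $z_s$ lies in the compact set $\{T\ge2\}\subset U$, on which $u$ is bounded away from zero. Also $\min\Psi_s\le\min\Psi_1$. So $v_1(x_s)+v_2(y_s)$ is bounded below, and $(x_s,y_s)$ stays in a compact subset of $U_1\times U_2$. Since $\Psi_s\to\Psi$ locally uniformly as $s\to0$, any limit point minimizes $\Psi$.

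*Step 2: the minimum spreads along the diagonal.* Translate $U_1$ and $U_2$, and multiply $u$ by a constant, so that $\Psi\ge\Psi(0,0)=0$.

Being nonnegative and smooth, $\Psi$ satisfies Glaeser's inequality $|\nabla\Psi|^2\le C\Psi$ on each compact set. Indeed, for $\zeta$ in such a set and a large enough constant $N$, Taylor's formula gives
$$0\le\Psi\big(\zeta-\nabla\Psi(\zeta)/N\big)\le\Psi(\zeta)-|\nabla\Psi(\zeta)|^2/(2N).$$

On the convex set $W=U_1\cap U_2$, put $f(x)=\Psi(x,x)$ and $q_i=\nabla v-\nabla v_i$. Then $\nabla\Psi(x,x)=(q_1(x),q_2(x))$ and $\nabla f=q_1+q_2$. Therefore, locally in $W$,
$$\begin{aligned}\Delta f&=\lambda_1+\lambda_2-2\lambda+|\nabla v-q_1|^2+|\nabla v-q_2|^2-2|\nabla v|^2\\&\le-2\nabla v\cdot\nabla f+|q_1|^2+|q_2|^2\\&\le-2\nabla v\cdot\nabla f+Cf .\end{aligned}$$
By (T3), the zero set of $f$ is open. It is also closed in $W$ and contains $0$, so $f\equiv0$. Glaeser's inequality now gives $q_1=q_2=0$. Hence $u_1$ is a positive multiple of $u_2$ on $W$, and by continuity on $\overline W$.

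If $U_1\not\subset U_2$, a segment from $0$ to a point of $U_1\setminus U_2$ would contain a point of $\overline W\cap U_1\cap\partial U_2$. There $u_1>0=u_2$, a contradiction. By symmetry, $U_1=U_2$. ∎

We now extend $\lambda+\mathcal P$ to all nonempty compact sets $A\subset\mathbb R^2$. In this section $\rho$ may be any norm.

**Perimeter.** With $\mu$ from (T4), set
$$p(A)=2\int\Big(\max_{x\in A}\theta\cdot x-\min_{x\in A}\theta\cdot x\Big)\,\mu(d\theta).$$
This is Cauchy's formula for the perimeter of the convex hull. Directly from the definition:

- $p$ is increasing, translation invariant and Lipschitz for $d_H$;
- $p(\operatorname{conv}A)=p(A)$, and $p(A)\ge2\rho(x-y)$ for $x,y\in A$;
- $p(sA+s'A')=sp(A)+s'p(A')$ for $s,s'\ge0$.

A closed polygon $y_0,\dots,y_k=y_0$ covers its projection on any line at least twice. Integrating over directions gives
$$\sum_{i=1}^k\rho(y_i-y_{i-1})\ge p(\{y_1,\dots,y_k\}).\tag{3}$$
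Taking finer and finer inscribed polygons, we get $\mathcal P(U)\ge p(\partial U)=p(\overline U)$ for every Jordan domain $U$. Equality holds for convex $U$, because $\theta\cdot x$ then rises once and falls once around $\partial U$.

**Eigenvalue.** With $\inf\emptyset=\infty$, set
$$\Lambda(A)=\inf\{\|\nabla g\|_2^2:\ g\in H^1(\mathbb R^2),\ \|g\|_2=1,\ g=0\text{ a.e. off }A\}.$$
Suppose that $A_n\to A$ and that $g_n$ is admissible for $A_n$, with $\|\nabla g_n\|_2$ bounded. By Rellich's theorem, a subsequence converges strongly in $L^2$ and weakly in $H^1$. The limit is admissible for $A$. Hence $\Lambda$ is lower semicontinuous for $d_H$, and the infimum defining $\Lambda(A)$ is attained when it is finite.

Put $G=\Lambda+p$ and $m=\inf G<\infty$. By the above and (T2), every Jordan domain $U$ satisfies
$$\lambda(U)+\mathcal P(U)\ge G(\overline U),\qquad\text{with equality if $U$ is convex.}\tag{4}$$

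**Lemma 4.** *There is a nonempty bounded open convex set $U_0$ such that the minimizers of $G$ are exactly the translates of $\overline{U_0}$. Moreover, if $G(A_n)\to m$, then $\inf_xd_H(A_n,x+U_0)\to0$.*

*Proof.* Let $G(A_n)\to m$, and translate each $A_n$ so that it contains $0$. Since $p$ controls the diameter, Blaschke's theorem gives a convergent subsequence. Its limit is a minimizer, by lower semicontinuity. So minimizers exist, and the second assertion will follow from the first.

Let $A$ be a minimizer. It has positive area, so $\operatorname{conv}A=\overline U$ for a nonempty open convex set $U$. We have $p(\overline U)=p(A)$ and $\Lambda(\overline U)\le\Lambda(A)$, so minimality forces $\Lambda(\overline U)=\Lambda(A)$. A function attaining $\Lambda(A)$ is therefore a multiple of the ground state of $U$, and so is nonzero a.e. in $U$. Thus the open set $U\setminus A$ is null, hence empty, and $A=\overline U$.

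Finally, let $\overline{U_1}$ and $\overline{U_2}$ be two minimizers, with $U_1,U_2$ open and convex. Put $U=\frac12(U_1+U_2)$. Since $G(\overline U)\ge m$ and $p$ is linear, we have $2\lambda(U)\ge\lambda(U_1)+\lambda(U_2)$. By Lemma 3, they are translates. ∎

**Proof of part 2 of the Theorem.** By (4), every Jordan domain $U$ satisfies
$$\lambda(U)+\mathcal P(U)\ge m=\lambda(U_0)+\mathcal P(U_0).$$
Equality forces $\overline U$ to be a translate of $\overline{U_0}$. A Jordan domain is the interior of its closure, so $U$ is then a translate of $U_0$. ∎

## 5. From the lattice to the continuum

The function $D$ is symmetric and satisfies the triangle inequality. Moreover,
$$D(x,y)\le2b(|x-y|+1).\tag{5}$$

**Proof of part 1 of the Theorem.** For $v\in\mathbb Z^2$, Kingman's theorem gives an almost sure limit $\rho(v)=\lim_nD(0,nv)/n$. By (5), translating the weights does not change the limit. So it is constant, and equals $\lim_n\mathbb E D(0,nv)/n$.

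By stationarity, $v\mapsto\mathbb ED(0,v)$ is even and subadditive on $\mathbb Z^2$. It lies between $a\|v\|_1$ and $b\|v\|_1$. The function $\rho$ inherits these properties and is homogeneous, so it extends to a norm. By (5), almost surely $D(0,rv)/r\to\rho(v)$ as $r\to\infty$ through the reals, for every $v\in\mathbb Q^2$.

To move the base point, fix $x,v\in\mathbb Q^2$ and a rational $\eta\in(0,1)$. Call $z\in\mathbb Z^2$ *bad* if $|D(z,z+sv)-s\rho(v)|>\eta s$ for some $s\ge N$. Choose $N$ so large that
$$\mathbb P(0\text{ is bad})<\eta^2/(|x|+1)^2 .$$
The right side is the fraction of the disc $B(0,(|x|+1)r)$ occupied by $B(rx,\eta r)$. By the ergodic theorem for the larger disc, almost surely the smaller one contains a site that is not bad, for all large $r$. Then (5) gives
$$|D(rx,rx+rv)-r\rho(v)|\le\eta r+4b(\eta r+1).$$
As $\eta$ is arbitrary, convergence holds almost surely at all rational pairs. By (5) and approximation by a finite net, it is locally uniform. ∎

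From now on, fix weights for which part 1 holds. All error terms refer to $r\to\infty$. For $S\in\mathfrak S$, write $\widehat S=S+[-1,1]^2$.

**Lemma 5.** *For each $M<\infty$, uniformly over $S\in\mathfrak S$ with $J_r(S)\le M$,*
$$G(\widehat S/r)\le J_r(S)+o(1).$$

*Proof.* *Perimeter.* The contour $\gamma$ of $S$ has length $\ell\le Mr/a$ and surrounds $0$, so it lies in $B(0,Mr/a)$. Fix $k$. Cut $\gamma$ at dual vertices $y_0,\dots,y_k=y_0$ into $k$ arcs of length at most $\ell/k+1$. By part 1 and (3),
$$H(S)\ge\sum_iD(y_{i-1},y_i)\ge p(\{y_1,\dots,y_k\})-o(r)\ge p(\gamma)-O(r/k)-o(r).$$
Since $S\subset\operatorname{conv}\gamma$, we have $p(\widehat S)\le p(\gamma)+O(1)$. Letting $r\to\infty$ and then $k\to\infty$ gives $p(\widehat S/r)\le H(S)/r+o(1)$, uniformly in $S$.

*Eigenvalue.* Let $h$ attain $\lambda_S$. Cut each lattice square along a diagonal, and let $g$ interpolate $h$ affinely on each triangle. Then $g$ vanishes off $\widehat S$. Each lattice edge is a leg of two right triangles of area $\frac12$, so $\|\nabla g\|_2^2=\lambda_S$.

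On each square, $|g-h(\lfloor\cdot\rfloor)|$ is at most the sum of the absolute increments of $h$ along the four sides. Hence
$$\|g-h(\lfloor\cdot\rfloor)\|_2^2\le8\lambda_S\le8M/r^2,$$
and so $\|g\|_2=1+O(1/r)$. By scaling,
$$\Lambda(\widehat S/r)\le r^2\lambda_S/\|g\|_2^2=r^2\lambda_S+O(1/r).$$
Adding the two bounds proves the lemma. ∎

**Lemma 6.** $\displaystyle\limsup_{r\to\infty}\ \inf_{S\in\mathfrak S}J_r(S)\le m$.

*Proof.* Translate $U_0$ so that it contains $0$, and fix $\varphi\in C_c^\infty(U_0)$ with $\|\varphi\|_2=1$. Let $K$ be the convex hull of $\{0\}\cup\operatorname{supp}\varphi$, and let $\kappa>0$ be its distance from $\partial U_0$. Cut $\partial U_0$ at points $x_0,\dots,x_k=x_0$ into arcs of diameter at most $a\kappa/(8b)$.

Concatenate dual paths attaining $D(rx_{i-1},rx_i)$ to form a closed dual path $\gamma$, not necessarily simple. By part 1, its total weight is at most $r\mathcal P(U_0)+o(r)$.

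By (5) and $w\ge a$, the $i$-th piece of $\gamma$ has at most $\kappa r/4+O(1)$ edges. For large $r$, this piece and the $i$-th arc of $r\partial U_0$ thus both lie in the disc $B(rx_i,\kappa r/2)$. So $\gamma$ stays at distance at least $\kappa r/2$ from $rK$. Deforming each piece linearly onto its arc, within its disc, shows that $\gamma$ winds once around $0$.

Let $V$ be the set of sites reachable from $0$ by lattice paths that do not cross $\gamma$. It is finite, because $\gamma$ winds around each of its points. For large $r$ it contains $rK\cap\mathbb Z^2$, because each such site is joined to $0$ by a lattice path within distance 2 of a segment in $rK$.

Put $S=\operatorname{hull}(V)\in\mathfrak S$. Every edge of $\partial S\subset\partial V$ crosses $\gamma$, so
$$H(S)/r\le\mathcal P(U_0)+o(1).$$
The lattice function $x\mapsto\varphi(x/r)$ vanishes off $S$. Using it as a test function, convergence of Riemann sums gives
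$$r^2\lambda_S\le\|\nabla\varphi\|_2^2+o(1).$$
Taking the infimum over $\varphi$ bounds the limit superior by $\lambda(U_0)+\mathcal P(U_0)=m$. ∎

## 6. Proof of part 3 of the Theorem

Fix $\varepsilon>0$. By Lemma 4 there is $\delta>0$, depending only on $\varepsilon$ and $\rho$, such that
$$G(A)\le m+4\delta\quad\Longrightarrow\quad\inf_xd_H(A,x+U_0)\le\varepsilon/2 .$$
Note that $d_H(S/r,\widehat S/r)\le\sqrt2/r$. By Lemmas 5 and 6, there is $r_0=r_0(w,\varepsilon)\ge\sqrt{m+\delta}$ such that for all $r\ge r_0$:

- every $S\in\mathfrak S$ with $J_r(S)\le m+3\delta$ satisfies $\inf_xd_H(S/r,x+U_0)\le\varepsilon$;
- some $S_*\in\mathfrak S$ satisfies $J_r(S_*)\le m+\delta$.

Let $\beta_0=c(2m+4\delta)/\delta$, where $c=24/a$. This number is non-random and exceeds $c$. For $\beta\ge\beta_0$ and $r\ge r_0$, Lemma 2 with $M=m+\delta$ and $M'=m+3\delta$ gives
$$Q_{\beta,t}\Big(\inf_xd_H\big(r^{-1}R(t),x+U_0\big)>\varepsilon\Big)\le\exp\big\{-2\delta\beta r+c(2m+4\delta)r\big\}\le e^{-\delta\beta r}.\qquad∎$$
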